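\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\leT}{\leq_{\mathrm T}}
\newcommand{\eqT}{\equiv_{\mathrm T}}
\newcommand{\rst}{{\upharpoonright}}
\newcommand{\conv}{{\downarrow}}
\newcommand{\dive}{{\uparrow}}

\title{The jumps of the hyperimmune-free degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Turing degree is hyperimmune-free if every function that it computes has a computable bound. We determine the range of the jump on these degrees: the jumps of the non-zero hyperimmune-free degrees are precisely the jumps of the $2$-generic degrees. This solves a problem left open by Ng, Stephan, Yang and Yu, who had obtained the inclusion from right to left. The range stays the same if we ask for a hyperimmune-free member of any given non-empty $\Pi^0_1$-class without computable members, or for a computably traceable set of minimal degree. We also show that a degree above~$\mathbf 0'$ bounds a non-zero hyperimmune-free degree precisely if it bounds a $2$-generic one. The main tool is a result on arbitrary computable trees without dead ends: each non-computable path that is $1$-generic within such a tree has $1$-generic degree.
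\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic question about any class of Turing degrees is which degrees occur as the jumps of its members. Answers are known as jump inversion theorems. The first of them is due to R.~Friedberg~\cite{friedberg}, who showed that every degree above~$\mathbf 0'$ is a jump. By a theorem of G.~Sacks~\cite{sacks-jump}, the jumps of the computably enumerable (c.e.)\ degrees are the degrees that are c.e.\ in and above~$\mathbf 0'$. By one of S.~B.~Cooper~\cite{cooper}, every degree above~$\mathbf 0'$ is the jump of a minimal degree. General background can be found in the books by R.~Soare~\cite{soare} and A.~Nies~\cite{nies}.

This paper is about the hyperimmune-free degrees, which were introduced by W.~Miller and D.~Martin~\cite{miller-martin} in~1968. A set~$A$ has hyperimmune-free degree, or is computably dominated, if each function $f\leT A$ admits a computable~$g$ with
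\begin{equation*}
f(n)\leq g(n)\quad\text{for all }n\in\N.
\end{equation*}
Miller and Martin showed that non-zero hyperimmune-free degrees exist and that none of them lies below~$\mathbf 0'$. The notion owes much of its importance to the hyperimmune-free basis theorem of C.~Jockusch and Soare~\cite{jockusch-soare}, which provides a computably dominated member of each non-empty $\Pi^0_1$-class.

For the double jump, there is a simple and well-known answer to our question: every degree above~$\mathbf 0''$ has the form~$\mathbf a''$ with hyperimmune-free~$\mathbf a$. For the single jump, only partial answers have been available. On the one hand, there are restrictions. A hyperimmune-free degree satisfies $\mathbf a''=\mathbf a'\vee\mathbf 0''$, and it follows from work of Jockusch and F.~Stephan~\cite{jockusch-stephan} that $\mathbf a'$ is not a PA~degree relative to~$\mathbf 0'$. On the other hand, A.~Ku\v{c}era and Nies~\cite{kucera-nies} have shown that any $\Sigma^0_2$-degree strictly above~$\mathbf 0'$ bounds the jump of a non-zero hyperimmune-free degree. The problem of finding the exact range was taken up by K.~M.~Ng, Stephan, Y.~Yang and L.~Yu~\cite{nsyy}. They proved that the range contains $\mathbf g'=\mathbf g\vee\mathbf 0'$ for each $2$-generic degree~$\mathbf g$, and they left a characterization open.

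We show that there are no other examples. Specifically, the following conditions on a degree~$\mathbf c$ turn out to be equivalent (Theorem~\ref{thm:main} and Corollary~\ref{cor:classes}):
\begin{itemize}[label=--]
\item $\mathbf c$ is the jump of a non-zero hyperimmune-free degree,
\item $\mathbf c$ is the jump of a $2$-generic degree,
\item each non-empty $\Pi^0_1$-class without computable members has a computably dominated member with jump in~$\mathbf c$,
\item $\mathbf c$ is the jump of a hyperimmune-free minimal degree,
\item $\mathbf c$ is the jump of a non-zero computably traceable degree.
\end{itemize}
The central new implication leads from the first condition to the second. It may be unexpected, because a computably dominated set cannot even compute a $1$-generic set. We also determine how much computational power beyond the halting problem is needed to carry out the hyperimmune-free basis theorem. For $\mathbf c\geq\mathbf 0'$, we get a second group of equivalent conditions (Theorem~\ref{thm:bounding}):
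\begin{itemize}[label=--]
\item $\mathbf c$ bounds a non-zero hyperimmune-free degree,
\item $\mathbf c$ bounds a $2$-generic degree,
\item each non-empty $\Pi^0_1$-class has a computably dominated member whose jump is computable in~$\mathbf c$.
\end{itemize}
This replaces the sufficient condition of Ku\v{c}era and Nies by one that is also necessary. Both groups of equivalences allow us to import facts about generic degrees, as we illustrate in Corollaries~\ref{cor:structure} and~\ref{cor:bounding}.

The proof of the central implication has two steps. First, we view the jump of a set as a path through a certain tree, which is computable in the halting problem and has no dead ends. A set is computably dominated precisely if this path is generic within the tree (Proposition~\ref{prop:hif-generic}). If the tree was an effective copy of the full binary tree, there would be nothing left to do. However, it has an isolated path for each computable set, and these paths may accumulate at the one that we are interested in. So an effective procedure may have to wait forever for the next branching. In the second step, we show that this does not matter on the level of degrees: in any computable tree without dead ends, a non-computable generic path is Turing equivalent to a $1$-generic set (Theorem~\ref{thm:transfer}). Our construction assigns clopen sets to the branches of the tree, and it subdivides such a set only at the moment when a new branch appears. The genericity of the given path is used twice, once to see that opportunities to satisfy a requirement arise in time and once to see that the path takes one of them.

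Let us point out two limits of our results. They concern the degree of the jump and say little about the position of the hyperimmune-free degree itself. Also, the second group of equivalences depends on the assumption~$\mathbf c\geq\mathbf 0'$. Without it, each non-zero hyperimmune-free degree is a counterexample.

Several ingredients have a history. The tree from the first step presents the topology that is generated by the $\Pi^0_1$-classes. This topology underlies the forcing of Jockusch and Soare, and its connection with the jump is treated by V.~Brattka, M.~de~Brecht and A.~Pauly~\cite{bbp}. The description of computable domination in Lemma~\ref{lem:folklore} is folklore. Genericity has been studied within perfect trees by B.~Anderson~\cite{anderson} and within computable metric spaces by Brattka~\cite{brattka}. The closest precedent that we know for the second step is a theorem of C.~Haught~\cite{haught}, by which each non-zero degree below a $1$-generic $\Delta^0_2$-set is $1$-generic. In contrast, Theorem~\ref{thm:transfer} assumes no approximation to the given path. Finally, Section~\ref{sect:minimal} uses the classical full approximation method with $e$-states (see C.~Yates~\cite{yates}). Related $\Pi^0_1$-classes have been constructed by M.~Groszek and T.~Slaman~\cite{groszek-slaman} for minimal degrees and in~\cite{nsyy} for hyperimmune-free ones. We do not rely on these constructions, and we prove both directions of all equivalences.

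\subsection*{\bf Terminology}
We write $K$ for the halting problem and identify subsets of~$\N$ with elements of~$2^\N$. The notation $\sigma\sqsubseteq\tau$ expresses that the finite sequence~$\sigma$ is an initial segment of the finite or infinite sequence~$\tau$, which is then called an extension of~$\sigma$. Equality is allowed unless we write~$\sigma\sqsubset\tau$. For $\sigma\in2^{<\omega}$ we put $[\sigma]=\{X\in2^\N:\sigma\sqsubseteq X\}$, and for $W\subseteq2^{<\omega}$ we put $[W]=\bigcup_{\sigma\in W}[\sigma]$. All $\Pi^0_n$- and $\Sigma^0_n$-classes are lightface subsets of~$2^\N$. By $\Phi_e^\sigma(x)\conv$ we mean that we have $x<|\sigma|$ and that the $e$-th Turing functional halts on input~$x$ in at most $|\sigma|$ steps, with all oracle queries answered by~$\sigma$. We often use two consequences of compactness, which also hold relative to an oracle: emptiness of a $\Pi^0_1$-class is a $\Sigma^0_1$-property of its index, and the only member of a $\Pi^0_1$-singleton is computable.

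\section{Generic paths through trees}\label{sect:trees}

In this section, we compare the degrees of generic paths through an arbitrary tree with the degrees of generic sets. We work relative to a fixed oracle~$Z$, which will be the halting problem in our applications.

A tree is a non-empty set $T\subseteq\N^{<\omega}$ that is closed under initial segments. It is pruned if each node has a proper extension in~$T$, and it is perfect if each node has two incomparable extensions in~$T$. Infinite branching is permitted. A path is a function $X\colon\N\to\N$ with all finite initial segments in~$T$.

\begin{definition}\label{def:generic}
Let $X$ be a path through a $Z$-computable tree~$T$. We say that $X$ meets $S\subseteq T$ if some initial segment of~$X$ lies in~$S$, and that $X$ avoids~$S$ if some initial segment of~$X$ has no extension in~$S$. The path is $Z$-generic for~$T$ if it meets or avoids each $Z$-c.e.\ subset of~$T$. A $Z$-generic set is a path that is $Z$-generic for the tree~$2^{<\omega}$.
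\end{definition}

So the $\emptyset$-generic and the $K$-generic sets are the usual $1$-generic and $2$-generic sets. The main result of this section reads as follows.

\begin{theorem}\label{thm:transfer}
Consider a pruned tree~$T\leT Z$ and a path $X\not\leT Z$ that is $Z$-generic for~$T$. Then there is a $Z$-generic set~$Y$ with $X\oplus Z\eqT Y\oplus Z$.
\end{theorem}

The proof needs some notation for the branchings of a pruned tree~$T\leT Z$. Call $\nu\in T$ a \emph{turn} if it is the root or has the form $\mu^\frown k$ with $\mu^\frown j\in T$ for some~$j<k$. The set of turns is $Z$-computable. The leftmost path through a node~$\nu$ is obtained by always passing to the least child. It is $Z$-computable, and it is the only path through~$\nu$ with no turn that properly extends~$\nu$. Hence any path $X\not\leT Z$ contains infinitely many turns.

When $T$ has infinitely many turns, we fix a $Z$-computable list $\nu_0,\nu_1,\ldots$ of them, without repetitions and such that
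\begin{equation}\label{eq:order}
\nu_n\sqsubset\nu_m\quad\Rightarrow\quad n<m.
\end{equation}
It suffices to order the turns by their codes. In particular, $\nu_0$ is the root. For $m>0$, let $p(m)<m$ be the index of the longest turn that is a proper initial segment of~$\nu_m$.

\begin{lemma}\label{lem:turns}
(a) For any $n\leq s$, there is a node $\mu\sqsupseteq\nu_n$ in~$T$ that is incomparable with~$\nu_m$ whenever we have $n<m\leq s$.

(b) If $T$ is perfect, each~$n$ admits infinitely many~$m$ with $p(m)=n$.
\end{lemma}
\begin{proof}
Let $L$ be the leftmost path through~$\nu_n$.

(a) Each turn on~$L$ is an initial segment of~$\nu_n$ and thus has index at most~$n$, due to~(\ref{eq:order}). So any sufficiently long initial segment~$\mu$ of~$L$ is as required.

(b) Consider any finite $\lambda$ with $\nu_n\sqsubseteq\lambda\sqsubseteq L$. As $T$ is perfect, $\lambda$ has an extension in~$T$ that does not lie on~$L$. A shortest such extension is a turn~$\nu_m$ with $p(m)=n$, and it is longer than~$\lambda$.
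\end{proof}

We can now construct the generic set.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Since $X$ contains infinitely many turns, the notation from above is available. Let $W_0,W_1,\ldots$ be an effective list of the $Z$-c.e.\ subsets of~$2^{<\omega}$, and write $W_{e,s}$ for the finite part of~$W_e$ that is enumerated by stage~$s$.

By a $Z$-computable recursion that does not depend on~$X$, we define strings $\tau_n\in2^{<\omega}$ and non-empty clopen sets $R_{n,s}\subseteq2^\N$ for $n\leq s$. At stage zero, let $\tau_0$ be empty and put $R_{0,0}=2^\N$. At stage $m>0$, write $n=p(m)$. Say that $e\leq m$ requires attention if
\begin{itemize}[label=--]
\item no initial segment of~$\tau_n$ lies in~$W_{e,m}$, and
\item we have $R_{n,m-1}\cap[W_{e,m}]\neq\emptyset$.
\end{itemize}
Pick a string~$\tau_m$ with $[\tau_m]\subsetneq R_{n,m-1}$. If some~$e$ requires attention, we also demand that $\tau_m$ extends an element of~$W_{e,m}$ for the least such~$e$. This is possible by the second condition. Now put
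\begin{equation*}
R_{m,m}=[\tau_m],\qquad R_{n,m}=R_{n,m-1}\setminus[\tau_m],
\end{equation*}
and $R_{k,m}=R_{k,m-1}$ for all other $k<m$.

For each~$s$, the sets $R_{0,s},\ldots,R_{s,s}$ form a partition of~$2^\N$. For each~$n$, the set $R_{n,s}$ shrinks as $s$ grows, and it changes only at stages~$m$ with $p(m)=n$. We also have
\begin{equation}\label{eq:regions}
[\tau_k]=\bigcup\{R_{n,s}:n\leq s\text{ and }\nu_k\sqsubseteq\nu_n\}\quad\text{for }k\leq s.
\end{equation}
Indeed, this holds for $s=k$ by~(\ref{eq:order}). It is preserved at each stage $m>k$, since $\nu_k\sqsubseteq\nu_m$ is then equivalent to $\nu_k\sqsubseteq\nu_{p(m)}$. Finally, $[\tau_m]\subsetneq[\tau_{p(m)}]$ yields $\tau_{p(m)}\sqsubset\tau_m$.

Let us now consider the infinite set $I=\{n\in\N:\nu_n\sqsubseteq X\}$. When $n<k$ are consecutive elements of~$I$, we have $p(k)=n$. So we obtain an element of~$2^\N$ by setting
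\begin{equation*}
Y=\bigcup_{n\in I}\tau_n.
\end{equation*}
Clearly we have $Y\leT X\oplus Z$. Write $n(s)$ for the largest $n\leq s$ in~$I$. If $k$ is the next element of~$I$, we have $k>s$ and $p(k)=n(s)$, so that we get
\begin{equation*}
Y\in[\tau_k]\subseteq R_{n(s),k-1}\subseteq R_{n(s),s}.
\end{equation*}
Thus $Y\oplus Z$ computes $n(s)$ as the unique $n\leq s$ with $Y\in R_{n,s}$. Since $X$ is the union of the nodes~$\nu_{n(s)}$, we can conclude $X\leT Y\oplus Z$.

It remains to show that $Y$ is $Z$-generic. Towards a contradiction, let $e$ be minimal such that $Y$ neither meets nor avoids~$W_e$. We claim that each sufficiently large $N\in I$ has the following properties:
\begin{enumerate}[label=(\arabic*)]
\item We have $N\geq e$, and no $d<e$ requires attention at a stage~$m$ with $p(m)\in I$ and $p(m)\geq N$.
\item If we have $\nu_N\sqsubseteq\nu_m$, then $\tau_m$ extends no element of~$W_e$.
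\end{enumerate}
For~(1), consider $d<e$. If some $\sigma\sqsubseteq Y$ lies in~$W_d$, it is enough to have $\sigma\sqsubseteq\tau_N$ and $\sigma\in W_{d,N}$, since this falsifies the first condition for requiring attention. Otherwise, $Y$ avoids~$W_d$ without meeting it. For large~$N$ we then get $[\tau_N]\cap[W_d]=\emptyset$, which falsifies the second condition. For~(2), consider the $Z$-c.e.\ set
\begin{equation*}
S=\{\nu_m:\tau_m\text{ extends an element of }W_e\}.
\end{equation*}
The path~$X$ does not meet~$S$, because $Y$ does not meet~$W_e$. Being generic, it must avoid~$S$, which is just what we need.

Fix $N\in I$ with~(1) and~(2). The next step is to show
\begin{equation}\label{eq:no-chance}
R_{n(s),s}\cap[W_{e,s}]=\emptyset\quad\text{whenever }n(s)\geq N.
\end{equation}
Assume that this fails for~$s$, and write $n=n(s)$. There is a stage $m>s$ with $p(m)=n$, for example the next element of~$I$. For the least such~$m$ we have $R_{n,m-1}=R_{n,s}$. Also, no initial segment of $\tau_n\sqsubseteq Y$ lies in~$W_e$. So $e$ requires attention at stage~$m$, and by~(1) it is the least number that does. Hence $\tau_m$ extends an element of~$W_e$. In view of $\nu_N\sqsubseteq\nu_n\sqsubseteq\nu_m$, this contradicts~(2).

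We now use the genericity of~$X$ for a second time. Let $S'$ be the $Z$-c.e.\ set of all nodes $\mu\in T$ that admit $n\leq s$ such that
\begin{itemize}[label=--]
\item we have $\nu_N\sqsubseteq\nu_n\sqsubseteq\mu$,
\item $\mu$ is incomparable with $\nu_m$ for $n<m\leq s$, and
\item we have $R_{n,s}\cap[W_{e,s}]\neq\emptyset$.
\end{itemize}
For $\mu\sqsubseteq X$, the first two conditions entail $n=n(s)\geq N$, so that the third one is excluded by~(\ref{eq:no-chance}). Thus $X$ does not meet~$S'$ and must avoid it. Pick $k\geq N$ in~$I$ such that $\nu_k$ has no extension in~$S'$. As $Y$ does not avoid~$W_e$, we find $s\geq k$ and $\sigma\in W_{e,s}$ with $\tau_k\sqsubseteq\sigma$. By~(\ref{eq:regions}), there is an $n\leq s$ with $\nu_k\sqsubseteq\nu_n$ and $R_{n,s}\cap[\sigma]\neq\emptyset$. But then Lemma~\ref{lem:turns}(a) provides a node $\mu\sqsupseteq\nu_n$ that lies in~$S'$, against the choice of~$k$.
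\end{proof}

For perfect trees, we have a converse with a much easier proof.

\begin{proposition}\label{prop:perfect}
Consider a perfect tree $T\leT Z$ and a $Z$-generic set~$G$. Then there is a path~$X$ that is $Z$-generic for~$T$ and satisfies $X\oplus Z\eqT G\oplus Z$.
\end{proposition}
\begin{proof}
Each node of~$T$ has a proper extension that is a turn, so that there are infinitely many turns. Let $B$ consist of the empty string and all binary strings with last entry~$1$. We define a $Z$-computable map $h\colon B\to\N$ by recursion. The empty string has value~$0$. For $\sigma\in B$, the values $h(\sigma0^k1)$ for $k=0,1,\ldots$ list the numbers~$m$ with $p(m)=h(\sigma)$ in increasing order, which is possible by Lemma~\ref{lem:turns}(b). Then $h$ is a bijection with
\begin{equation*}
\sigma\sqsubseteq\sigma'\quad\Leftrightarrow\quad\nu_{h(\sigma)}\sqsubseteq\nu_{h(\sigma')}.
\end{equation*}
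As $G$ is infinite, it has infinitely many initial segments $\sigma\in B$. Let $X$ be the union of the corresponding turns~$\nu_{h(\sigma)}$. For $\sigma\in B$ we have $\sigma\sqsubseteq G$ precisely when we have $\nu_{h(\sigma)}\sqsubseteq X$, which yields $X\oplus Z\eqT G\oplus Z$.

Given a $Z$-c.e.\ set $S\subseteq T$, let $W$ consist of all $\sigma\in B$ such that $\nu_{h(\sigma)}$ extends an element of~$S$. If $G$ meets~$W$, then $X$ meets~$S$. Otherwise, some $\sigma\sqsubseteq G$ in~$B$ has no extension in~$W$. Assume that we had $\nu_{h(\sigma)}\sqsubseteq\mu$ with $\mu\in S$. We could then extend $\mu$ to a turn $\nu_{h(\sigma')}$, which would yield $\sigma\sqsubseteq\sigma'\in W$. So $X$ avoids~$S$.
\end{proof}

\section{The range of the jump}\label{sect:range}

In this section, we characterize the jumps of the hyperimmune-free degrees. Recall that any $1$-generic set~$G$ satisfies $G'\eqT G\oplus K$ (see~\cite{jockusch-generic}).

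\begin{theorem}\label{thm:main}
The following are equivalent for any Turing degree~$\mathbf c$:
\begin{enumerate}[label=(\roman*)]
\item There is a non-computable and computably dominated set~$A$ with $A'\in\mathbf c$.
\item There is a $2$-generic set~$G$ with $G'\in\mathbf c$.
\item Each non-empty $\Pi^0_1$-class without computable members contains a computably dominated set~$A$ with $A'\in\mathbf c$.
\end{enumerate}
\end{theorem}

To prepare for the proof, we introduce the tree to which the previous section will be applied. We record halting times along with the jump, because the tree would otherwise only be c.e.\ in the halting problem.

\begin{definition}
For $A\in2^\N$, define $t_A\colon\N\to\N$ by
\begin{equation*}
t_A(e)=\begin{cases}
s+1&\text{if $s$ is minimal with }\Phi_e^{A\rst s}(e)\conv,\\
0&\text{if we have }e\notin A'.
\end{cases}
\end{equation*}
For $\nu\in\N^{<\omega}$ we put $P_\nu=\{A\in2^\N:\nu\sqsubseteq t_A\}$. The tree of halting times is given by
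\begin{equation*}
J=\{\nu\in\N^{<\omega}:P_\nu\neq\emptyset\}.
\end{equation*}
\end{definition}

Note that we have $t_A\eqT A'$. Since $A$ can be recovered from~$t_A$ in a uniform way, the map $A\mapsto t_A$ is injective.

\begin{lemma}\label{lem:J}
(a) The tree $J$ is pruned and $K$-computable.

(b) The paths through~$J$ are precisely the functions~$t_A$.

(c) If $A$ lies in a $\Pi^0_1$-class~$Q$, there is a $\nu\sqsubseteq t_A$ with $P_\nu\subseteq Q$.
\end{lemma}
\begin{proof}
(a) The condition $t_A(e)=0$ is~$\Pi^0_1$, while $t_A(e)=s+1$ can be decided from~$A\rst s$. So $P_\nu$ is a $\Pi^0_1$-class uniformly in~$\nu$, and $K$ decides whether it is empty. Any $\nu\in J$ is an initial segment of some~$t_A$, which is a path.

(b) For a path~$f$, compactness yields an~$A$ in the intersection of the non-empty and decreasing classes~$P_{f\rst n}$. We then have $f=t_A$.

(c) Pick $e$ with $Q=\{X\in2^\N:e\notin X'\}$ and put $\nu=t_A\rst(e+1)$.
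\end{proof}

The next observation is well known. We include its short proof.

\begin{lemma}\label{lem:folklore}
A set~$A$ is computably dominated precisely if each $\Pi^0_2$-class that contains~$A$ has a $\Pi^0_1$-subclass that contains~$A$.
\end{lemma}
\begin{proof}
Assume that $A$ is computably dominated and lies in $\{X:\forall n\exists m\,\theta(n,X\rst m)\}$ with decidable~$\theta$. The least witness~$m$ for~$A$ is an $A$-computable function of~$n$, so that it has a computable bound~$g$. The desired subclass is given by
\begin{equation*}
\{X\in2^\N:\forall n\,\exists m\leq g(n)\,\theta(n,X\rst m)\}.
\end{equation*}
For the converse, assume that $\Phi_e^A$ is total. As totality is a $\Pi^0_2$-condition, we get a $\Pi^0_1$-class $Q\ni A$ such that $\Phi_e^X$ is total for all $X\in Q$. Given~$n$, compactness allows us to search for a~$b$ such that $\Phi_e^X(n)$ halts with value at most~$b$ for all $X\in Q$.
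\end{proof}

We can now describe computable domination as a form of genericity.

\begin{proposition}\label{prop:hif-generic}
A set~$A$ is computably dominated precisely if the path~$t_A$ is $K$-generic for~$J$.
\end{proposition}
\begin{proof}
Assume that $A$ is computably dominated, and consider a $K$-c.e.\ set $S\subseteq J$ that $t_A$ does not meet. Since $S$ is~$\Sigma^0_2$ and the $P_\mu$ are uniformly~$\Pi^0_1$, the union $V=\bigcup_{\mu\in S}P_\mu$ is a $\Sigma^0_2$-class. It does not contain~$A$. By Lemmas~\ref{lem:folklore} and~\ref{lem:J}(c), we find a $\nu\sqsubseteq t_A$ with $P_\nu\cap V=\emptyset$. Any extension $\mu\in J$ of~$\nu$ satisfies $\emptyset\neq P_\mu\subseteq P_\nu$ and hence $\mu\notin S$. So $t_A$ avoids~$S$.

Conversely, assume that $t_A$ is $K$-generic for~$J$. Any $\Pi^0_2$-class $C\ni A$ can be written as $\{X:r(n)\in X'\text{ for all }n\}$ with computable~$r$. Consider the $K$-c.e.\ set
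\begin{equation*}
S=\{\mu\in J:\text{there is an $n$ with }r(n)<|\mu|\text{ and }\mu(r(n))=0\}.
\end{equation*}
A path~$t_X$ meets~$S$ precisely if we have $X\notin C$. Thus some $\nu\sqsubseteq t_A$ has no extension in~$S$, and no initial segment of~$\nu$ lies in~$S$. This yields $A\in P_\nu\subseteq C$, so that we can conclude by Lemma~\ref{lem:folklore}.
\end{proof}

It remains to combine the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that~(i) implies~(ii). For $A$ as in~(i), the path $t_A$ is $K$-generic for~$J$ by the previous proposition. We have $A\not\leT K$, as any computably dominated $\Delta^0_2$-set is computable by the theorem of Miller and Martin~\cite{miller-martin}. This entails $t_A\not\leT K$. So Theorem~\ref{thm:transfer} with $Z=K$ yields a $2$-generic set~$G$ with
\begin{equation*}
A'\eqT t_A\oplus K\eqT G\oplus K\eqT G'.
\end{equation*}

To get from~(ii) to~(iii), consider a non-empty $\Pi^0_1$-class~$Q$ without computable members. By Lemma~\ref{lem:J}(c), there is a $\nu\in J$ with $P_\nu\subseteq Q$. Let $T\leT K$ be the tree of nodes in~$J$ that are comparable with~$\nu$. For $\mu\sqsupseteq\nu$ in~$T$, the non-empty $\Pi^0_1$-class~$P_\mu$ has no computable member and is thus no singleton. As $X\mapsto t_X$ is injective, it follows that $T$ is perfect. Proposition~\ref{prop:perfect} provides a path~$f$ that is $K$-generic for~$T$ and satisfies $f\oplus K\eqT G\oplus K$. Since $T$ contains all extensions of $\nu\sqsubseteq f$ in~$J$, the path is also $K$-generic for~$J$. By Lemma~\ref{lem:J}(b) we have $f=t_A$ for some $A\in P_\nu\subseteq Q$. This set is computably dominated by Proposition~\ref{prop:hif-generic}, and we get $A'\eqT G'$ as above.

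Finally, (iii) implies~(i) because some non-empty $\Pi^0_1$-class has no computable members.
\end{proof}

Known results on generic degrees can now be turned into results on jumps. We give two examples.

\begin{corollary}\label{cor:structure}
Let $\mathbf c$ be the jump of a non-zero hyperimmune-free degree.

(a) The degree $\mathbf c$ is the join of two incomparable degrees that are themselves jumps of non-zero hyperimmune-free degrees. In particular, it is not a minimal cover of~$\mathbf 0'$.

(b) If we have $\mathbf c\leq\mathbf 0''$, each degree $\mathbf d$ with $\mathbf 0'<\mathbf d\leq\mathbf c$ is the jump of a non-zero hyperimmune-free degree.
\end{corollary}
\begin{proof}
Take a $2$-generic set $G=G_0\oplus G_1$ with $G\oplus K\in\mathbf c$.

(a) Each $G_i$ is $(G_{1-i}\oplus K)$-generic (cf.~\cite{jockusch-generic}). So it is $2$-generic and not computable in $G_{1-i}\oplus K$. Apply the theorem to the degrees of $G_0\oplus K$ and $G_1\oplus K$.

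(b) Haught~\cite{haught} has shown that any non-computable set below a $1$-generic $\Delta^0_2$-set has $1$-generic degree. Relative to~$K$, this yields a $2$-generic~$H$ with $H\oplus K\in\mathbf d$. Again we can apply the theorem.
\end{proof}

\section{Minimal degrees and traceability}\label{sect:minimal}

In this section, we show that each possible jump is already attained in a much smaller class of degrees. A set~$A$ is computably traceable~\cite{terwijn-zambella} if there is a computable bound~$b$ with the following property: each function $f\leT A$ admits a computable sequence of finite sets~$D_x$ (given by canonical indices) with $f(x)\in D_x$ and $|D_x|\leq b(x)$ for all~$x$. Such a set is clearly computably dominated.

\begin{theorem}\label{thm:minimal}
Each $2$-generic set~$G$ admits a computably traceable set~$A$ of minimal degree with $A'\eqT A\oplus K\eqT G'$.
\end{theorem}

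The set~$A$ will be the image of~$G$ under a fixed map. By a function tree, we mean a map $F\colon2^{<\omega}\to2^{<\omega}$ such that $F(\rho0)$ and $F(\rho1)$ are always incomparable extensions of~$F(\rho)$. For $H\in2^\N$ we put $F(H)=\bigcup_nF(H\rst n)$, and we write $[F]$ for the class of all sets~$F(H)$.

Two strings $\alpha,\beta$ are said to $e$-split if there is an~$x$ such that $\Phi_e^\alpha(x)$ and $\Phi_e^\beta(x)$ are defined and different. Let $v_n(\alpha,\beta)$ be the binary string of length $n+1$ that has entry~$1$ at position~$e$ precisely if $\alpha,\beta$ $e$-split. Let $c_n(\alpha)$ be the number of pairs $(e,x)$ with $e,x\leq n$ and $\Phi_e^\alpha(x)\conv$. The $n$-state of $\alpha,\beta$ is the pair
\begin{equation*}
\big(v_n(\alpha,\beta),\,c_n(\alpha)+c_n(\beta)\big).
\end{equation*}
We compare $n$-states lexicographically, where the first components are also compared lexicographically. There are only finitely many $n$-states for each~$n$. Neither component decreases when $\alpha$ and~$\beta$ are extended.

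\begin{lemma}\label{lem:states}
There is a function tree $F\leT K$ such that $[F]$ is a $\Pi^0_1$-class and the following holds: if $\rho_0,\rho_1$ are incomparable extensions of~$\rho$, the $|\rho|$-state of $F(\rho_0),F(\rho_1)$ is at most the $|\rho|$-state of $F(\rho0),F(\rho1)$.
\end{lemma}
\begin{proof}
We define uniformly computable function trees~$F_s$, starting with the identity~$F_0$. At stage~$s$, look for strings $\rho,\rho_0,\rho_1$ of length at most~$s$ that violate the desired inequality for~$F_s$. If there are none, put $F_{s+1}=F_s$. Otherwise, choose them so that $\rho$ is least with respect to length and then lexicographic order. We say that $\rho$ acts and put
\begin{equation*}
F_{s+1}(\rho\,i\,\eta)=F_s(\rho_i\,\eta)\quad\text{for }i\in\{0,1\}\text{ and }\eta\in2^{<\omega},
\end{equation*}
while all other values remain the same. In either case, $F_{s+1}$ is a function tree whose range is contained in the range of~$F_s$.

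The values at $\rho0$ and $\rho1$ change only when an initial segment of~$\rho$ acts. When $\rho$ itself acts, their $|\rho|$-state increases. By induction on the length, it follows that each string acts finitely often. So the pointwise limit $F$ of the~$F_s$ exists and is a $K$-computable function tree. If $\rho,\rho_0,\rho_1$ violated the inequality for~$F$, then $\rho$ would act at all sufficiently large stages, which is impossible.

To see that $[F]$ is a $\Pi^0_1$-class, we show that it equals $\bigcap_s[F_s]$. The range of~$F$ is contained in the range of each~$F_s$, which yields $[F]\subseteq[F_s]$. Conversely, let $X$ lie in each~$[F_s]$. Given~$n$, take~$s$ such that $F_s$ and~$F$ agree on all strings of length~$n$. We learn that $X$ extends $F(\rho)$ for a string~$\rho$ of that length, as needed for $X\in[F]$.
\end{proof}

The genericity of~$G$ will ensure that the relevant states are constant near~$G$.

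\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Take $F$ as in the previous lemma and put $A=F(G)$. Due to $F\leT K$, we have $A\oplus K\eqT G\oplus K$. In particular, $A$ is not computable. Each string~$\rho$ determines a $\Pi^0_1$-class
\begin{equation*}
Q_\rho=[F]\cap[F(\rho)]=\{F(H):\rho\sqsubseteq H\}.
\end{equation*}
Let us first show
\begin{equation}\label{eq:decide}
\Phi_e^X(x)\conv\quad\Leftrightarrow\quad\Phi_e^{F(\rho)}(x)\conv\qquad\text{for }X\in Q_\rho\text{ and }e,x<|\rho|.
\end{equation}
If this fails, we find $\rho'\sqsupseteq\rho$ such that the computation halts with oracle~$F(\rho')$ but not with~$F(\rho)$. Write $\rho=\pi i$ and note $e,x\leq|\pi|$. Then the pair $F(\rho'),F(\pi(1-i))$ has larger $|\pi|$-state than $F(\pi0),F(\pi1)$, against the lemma. By~(\ref{eq:decide}), we can decide $e\in A'$ from $F(G\rst(e+1))$. This yields $A'\leT G\oplus K$ and hence the desired Turing equivalences.

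For the remainder of the proof, fix an~$e$ such that $\Phi_e^A$ is total. By~(\ref{eq:decide}), the set~$G$ does not meet the $K$-computable set
\begin{equation*}
\big\{\rho\in2^{<\omega}:e<|\rho|\text{ and }\Phi_e^{F(\rho)}(x)\dive\text{ for some }x<|\rho|\big\}.
\end{equation*}
So $G$ avoids it. We thus find a $\rho\sqsubseteq G$ with $|\rho|>e$ such that $\Phi_e^X$ is total for all~$X\in Q_\rho$.

To establish traceability with bound $b(x)=2^{x+1}$, consider $x\geq e$. If we apply (\ref{eq:decide}) to the strings of length $x+1$, we see that $\Phi_e^X(x)$ assumes at most $2^{x+1}$ values for $X\in Q_\rho$. So there is a set $D_x$ with at most that many elements such that $\Phi_e^X(x)$ halts with value in~$D_x$ for all $X\in Q_\rho$. The latter is a $\Sigma^0_1$-property of $x$ and~$D_x$, by compactness. Hence suitable sets can be found by a computable search. For the finitely many $x<e$, we put $D_x=\{\Phi_e^A(x)\}$.

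It remains to show that $\Phi_e^A$ is computable or computes~$A$. For $\pi\sqsupseteq\rho$, abbreviate
\begin{equation*}
w(\pi)=v_e\big(F(\pi0),F(\pi1)\big).
\end{equation*}
As $v_e$ is an initial segment of $v_{|\pi|}$, Lemma~\ref{lem:states} yields the lexicographic inequality
\begin{equation}\label{eq:maximal}
v_e\big(F(\pi_0),F(\pi_1)\big)\leq w(\pi)\quad\text{for all incomparable }\pi_0,\pi_1\sqsupseteq\pi.
\end{equation}
In particular, $w$ does not increase when its argument is extended. Let $w^*$ be the eventual value of~$w$ along~$G$. The $K$-computable set of all $\pi\sqsupseteq\rho$ with $w(\pi)<w^*$ is not met and hence avoided by~$G$. After replacing $\rho$ by a longer initial segment of~$G$, we may thus assume that $w(\pi)=w^*$ holds for all $\pi\sqsupseteq\rho$. Put $E=\{d\leq e:w^*(d)=1\}$. Any two different members of~$Q_\rho$ extend $F(\pi0)$ and $F(\pi1)$ for some $\pi\sqsupseteq\rho$. So their sufficiently long initial segments $d$-split for all $d\in E$.

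First assume $e\in E$. Then $X\mapsto\Phi_e^X$ is injective on~$Q_\rho$. As all these functions are total, $A$ is the only $X\in Q_\rho$ for which no computation $\Phi_e^X(x)$ halts with a value different from~$\Phi_e^A(x)$. So $\{A\}$ is a $\Pi^0_1$-class relative to~$\Phi_e^A$, which yields $A\leT\Phi_e^A$.

Now assume $e\notin E$. If we had $X,Y\in Q_\rho$ with $\Phi_e^X\neq\Phi_e^Y$, there would be incomparable $\pi_0,\pi_1\sqsupseteq\rho$ such that $F(\pi_0),F(\pi_1)$ $d$-split for all $d\in E\cup\{e\}$. This would yield $v_e(F(\pi_0),F(\pi_1))>w^*=w(\rho)$, against~(\ref{eq:maximal}). So we have $\Phi_e^X=\Phi_e^A$ for all $X\in Q_\rho$. To compute $\Phi_e^A(x)$, it now suffices to search for a~$y$ such that $\Phi_e^X(x)$ halts with value~$y$ for all $X\in Q_\rho$.
\end{proof}

We can conclude that the jump has the same range on several familiar classes.

\begin{corollary}\label{cor:classes}
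For each of the following classes of degrees, the jumps of its members are precisely the jumps of the $2$-generic degrees:
\begin{enumerate}[label=(\alph*)]
\item the hyperimmune-free minimal degrees,
\item the non-zero computably traceable degrees,
\item the non-zero degrees that are low for Schnorr randomness,
\item the hyperimmune-free degrees of complete consistent extensions of Peano arithmetic,
\item the hyperimmune-free degrees of Martin-L\"of random sets.
\end{enumerate}
\end{corollary}
\begin{proof}
The classes in~(b) and~(c) coincide by a theorem of Kjos-Hanssen, Nies and Stephan~\cite{kns}. So each class consists of non-zero hyperimmune-free degrees, and one inclusion holds by Theorem~\ref{thm:main}. For~(a) to~(c), the other inclusion follows from Theorem~\ref{thm:minimal}. For~(d) and~(e), apply statement~(iii) of Theorem~\ref{thm:main} to the $\Pi^0_1$-class of complete consistent extensions and to a non-empty $\Pi^0_1$-class of Martin-L\"of random sets.
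\end{proof}

\section{Bounding hyperimmune-free degrees}\label{sect:bounding}

In this section, we determine which degrees above~$\mathbf 0'$ compute a set that is computably dominated but not computable. Theorem~\ref{thm:main} alone does not suffice here, since an oracle that computes $A$ and~$K$ is not assumed to compute~$A'$.

\begin{theorem}\label{thm:bounding}
The following are equivalent for any degree $\mathbf c\geq\mathbf 0'$:
\begin{enumerate}[label=(\roman*)]
\item There is a non-zero hyperimmune-free degree below~$\mathbf c$.
\item There is a $2$-generic degree below~$\mathbf c$.
\item Each non-empty $\Pi^0_1$-class contains a computably dominated set~$A$ such that $A'$ is computable in~$\mathbf c$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume~(ii) and note that $\mathbf c$ computes $G'\eqT G\oplus K$ for some $2$-generic~$G$. If a $\Pi^0_1$-class has a computable member, the latter is as required by~(iii). For any other non-empty class, we can invoke Theorem~\ref{thm:main}. To get from~(iii) to~(i), consider a class without computable members.

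It remains to show that~(i) implies~(ii). Let $A$ be computably dominated but not computable, and recall that this entails $A\not\leT K$. We compute a $2$-generic set from $A\oplus K$ by a permitting argument. Fix effective lists $Q_0,Q_1,\ldots$ of the $\Pi^0_1$-classes and $W_0,W_1,\ldots$ of the $K$-c.e.\ subsets of~$2^{<\omega}$, with finite approximations~$W_{e,t}$ as before.

For an arbitrary set~$X$, the following procedure with oracle $X\oplus K$ attempts to define strings $\sigma_j\sqsubseteq X$ and~$\gamma_j$ for $j\in\N$. Both $\sigma_0$ and~$\gamma_0$ are empty. In step $j=\langle i,e\rangle$, ask whether $Q_i\cap[\sigma_j]$ is empty. If it is, put $\sigma_{j+1}=\sigma_j$ and $\gamma_{j+1}=\gamma_j0$. If it is not, its leftmost member~$L$ is uniformly $K$-computable. Search for the least $t\geq|\sigma_j|$ such that
\begin{itemize}[label=--]
\item $W_{e,t}$ contains an extension of~$\gamma_j$, or
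\item we have $X\rst t\neq L\rst t$.
\end{itemize}
Once $t$ is found, put $\sigma_{j+1}=X\rst t$ and $\gamma_{j+1}=\gamma0$. Here $\gamma$ is the extension of~$\gamma_j$ with least code in~$W_{e,t}$ if there is one, and otherwise we take $\gamma=\gamma_j$.

Note that the first $j$~steps use no information on~$X$ beyond~$\sigma_j$. Also, a search can only fail when we have $X=L$ and hence $X\leT K$. So the procedure never fails for $X=A$. From now on, $\sigma_j$ and~$\gamma_j$ refer to this case. We get a set
\begin{equation*}
G=\bigcup_{j\in\N}\gamma_j\leT A\oplus K.
\end{equation*}

To see that $G$ is $2$-generic, assume that it does not meet~$W_e$. Let $V$ be the class of all~$X$ for which some step of the procedure produces a second string that extends an element of~$W_e$. This class is $\Sigma^0_1$ relative to~$K$ and hence~$\Sigma^0_2$. It does not contain~$A$. By Lemma~\ref{lem:folklore}, there is an~$i$ with $A\in Q_i$ and $Q_i\cap V=\emptyset$. For $j=\langle i,e\rangle$, the class $Q_i\cap[\sigma_j]$ contains~$A$ and thus has a leftmost member~$L$. Let us run the procedure with $X=L$. It arrives at the same strings $\sigma_j$ and~$\gamma_j$, and in step~$j$ the second alternative never applies. If $\gamma_j$ had an extension in~$W_e$, the first alternative would eventually apply, so that we would get $L\in V$. This is impossible because $L$ lies in~$Q_i$. Hence $\gamma_j$ witnesses that $G$ avoids~$W_e$.
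\end{proof}

We finish with some degrees on either side of the characterization. The first case in part~(a) recovers the basis theorem of Ku\v{c}era and Nies~\cite{kucera-nies}.

\begin{corollary}\label{cor:bounding}
(a) The statements from Theorem~\ref{thm:bounding} hold when $\mathbf c>\mathbf 0'$ is c.e.\ in~$\mathbf 0'$ and when $\mathbf c\geq\mathbf 0'$ satisfies $\mathbf c''>(\mathbf c\vee\mathbf 0'')'$. They also hold for the degree of $X\oplus K$, for all~$X$ in a class of measure one.

(b) They fail when $\mathbf c$ is a minimal cover of~$\mathbf 0'$. In particular, some degree strictly between $\mathbf 0'$ and~$\mathbf 0''$ bounds no non-zero hyperimmune-free degree.
\end{corollary}
\begin{proof}
(a) There is a $1$-generic degree below each non-zero c.e.\ degree (see~\cite{soare}), below each degree~$\mathbf d$ with $\mathbf d''>(\mathbf d\vee\mathbf 0')'$ (Jockusch and Posner~\cite{jockusch-posner}), and below the degree of almost every set (Kurtz~\cite{kurtz}). Relative to~$K$, these results yield statement~(ii) of the theorem.

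(b) If $\mathbf c\geq\mathbf 0'$ computes a $2$-generic set $G_0\oplus G_1$, the degree of $G_0\oplus K$ lies strictly between $\mathbf 0'$ and~$\mathbf c$, as in the proof of Corollary~\ref{cor:structure}. Sacks~\cite{sacks-minimal} has constructed a minimal degree strictly below~$\mathbf 0'$. Relative to~$K$, this gives a minimal cover of~$\mathbf 0'$ strictly below~$\mathbf 0''$.
\end{proof}

\end{document}
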